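\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\q}{\mathbf{q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\minram}{minram}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Nilpotent Extensions with Few Ramified Primes]{Nilpotent Extensions with Few Ramified Primes over Every Number Field}
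\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be any number field and $G$ a finite nilpotent group with $d$ generators and class $c\ge 2$. We realize $G$ over $K$ with at most $d+6c\log(3+d/c)$ ramified primes, and with at most $d+c-2$ if $c\le 3$ or the prime divisors of $|G|$ are large. Unlike the bound of Markin and Ullom, ours does not involve $K$ or the ranks of the higher lower central factors of $G$, and it needs no hypothesis on roots of unity or on ideal classes. We also prove the Boston--Markin conjecture for all sufficiently large direct powers of $G$.
\end{abstract}

\maketitle

\section{Introduction}

For a number field $K$ and a finite group $G$, let $\minram_K(G)$ be the least number of prime ideals of $K$ that ramify in a Galois extension of $K$ with group $G$. Let $d(G)$ be the least number of generators of $G$. The Boston--Markin conjecture \cite{BM} predicts that a nontrivial nilpotent group $G$ occurs over $\Q$ with exactly $d(G)$ ramified places. By the Kronecker--Weber theorem no smaller number is possible, provided the infinite place is counted.

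The method of Scholz and Reichardt gives $\minram_\Q(G)\le n$ when $|G|=l^n$ and $l$ is an odd prime, see Serre \cite{Serre}. Geyer and Jarden \cite{GJ} carried this over to other global fields, and Plans \cite{Plans} sharpened it over $\Q$. For $G$ nilpotent of class $c$, with lower central series $\{G_i\}$, Markin and Ullom \cite{MU} proved
\begin{equation}\label{old}
\minram_K(G)\le d(G)+t(K)+\sum_{i=2}^{c-1}d(G_i/G_{i+1}).
\end{equation}
Here $t(K)$ accounts for the units and ideal classes of $K$. They assume, for every prime $l$ dividing $|G|$, that $\zeta_l\notin K$ and that no ideal class of $K$ has order $l^2$. In particular $|G|$ is odd. The sum in \eqref{old} can be about as large as $d(G)^{c-1}/(c-1)$.

For $2$-groups over $\Q$, Schmid \cite{Schmid} gave a bound that is a polynomial in $d(G)$, the polynomial depending on the $2$-class. Rabayev \cite{Rab} obtained $3\log|G|$ for all groups of odd order. The conjecture itself holds for semiabelian nilpotent groups, by Kisilevsky, Neftin and Sonn \cite{KS,KNS}. It was asserted for all nilpotent groups of odd order in \cite{CV}, but that proof contains an error, see \cite{Plans}.

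Put $d=d(G)$ and let $c\ge2$. Theorem \ref{main} states that for \emph{every} number field $K$ and \emph{every} nilpotent group $G$ of class $c$,
\[
\minram_K(G)\le d+6c\log(3+d/c)\le 3d+7c .
\]
Thus the conjectured value $d$ is asymptotically correct as soon as $c=o(d)$. If $c\le3$, or if every prime divisor of $|G|$ is at least $d+c-3$, the theorem gives
\[
\minram_K(G)\le d+c-2 .
\]
This is \eqref{old} with $t(K)$ deleted, each term of the sum replaced by $1$, and no hypothesis on $K$.

We do not prove the conjecture for all nilpotent groups; Remark \ref{short} says what is missing. We do prove it for $G^n$, where $G$ is any nilpotent group and $n$ is large (Theorem \ref{powers}). See Bary-Soroker and Schlank \cite{BS} for bounds on powers of groups that have a geometric realization.

The proofs of \eqref{old} add new primes at each central step. We choose all the primes together. The obstructions to the central embedding problems are expressed by the coefficients of the relations in a presentation of Koch's type \cite{Koch}, the arithmetic Milnor numbers of Morishita \cite{Mor}. In Sections 3--5 we show that the Milnor numbers in which no prime is repeated are equidistributed, subject to one reciprocity law, and independently of all data that depend on fewer primes. The idea of letting primes range over a large product set, on which data depending on fewer primes carry little information, comes from Smith \cite{Smith}. Section 6 turns the equidistribution into an algebraic statement. In Section 7 we show that these Milnor numbers suffice to remove the obstructions, provided the inertia groups generate $G$ with some redundancy. The exception is an obstruction of order $2$ at every other step, which costs one more prime. The two theorems are deduced in Sections 8 and 9.

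\section{Free Groups and Lie Algebras}

Fix a squarefree integer $a>1$ and put $R=\prod_{l\mid a}\Z_l$. A \emph{pro-$a$ group} is a direct product of pro-$l$ groups, $l\mid a$. Subgroups are closed, $\gamma_n$ denotes the $n$-th term of the lower central series, and $[x,y]=xyx^{-1}y^{-1}$. For a free $R$-module $V$, let $\LL(V)=\bigoplus\LL_n(V)$ be the free Lie algebra on $V$, with $\LL_n(V)\subset V^{\otimes n}$. The standard facts below can be found in \cite{Koch,Reu}.

For a finite set $I$, let $F_I$ be the free pro-$a$ group on $x_v$, $v\in I$. The Magnus map $x_v\mapsto1+X_v$ embeds $F_I$ in the ring of noncommutative power series over $R$. In this ring and its quotients, $\I$ denotes the ideal generated by the variables. We have $\gamma_n=F_I\cap(1+\I^n)$, and the term of degree $n$ identifies $\gamma_n/\gamma_{n+1}$ with $\LL_n(R^I)$. A \emph{derivation} is a map $\delta$ from $F_I$ to an $F_I$-module with $\delta(ff')=\delta f+f\,\delta f'$. For the modules we use, its values on the $x_v$ may be prescribed arbitrarily, and Fox's formula holds:
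\begin{equation}\label{fox}
f=1+\sum_v f_vX_v\quad\Longrightarrow\quad \delta f=\sum_v f_v\,\delta x_v .
\end{equation}

For nonempty $J\subset I$, let $\As(J)$ be the span of the words that use each $X_v$, $v\in J$, exactly once and no other letter. Let $\Lie(J)$ be the submodule of Lie elements. For any $u\in J$, the brackets $[X_{v_1},[\dots,[X_{v_k},X_u]]]$, taken over the orderings of $J\setminus u$, form a basis of $\Lie(J)$. The only word ending in $X_u$ in such a bracket is $X_{v_1}\cdots X_{v_k}X_u$. So $\Lie(J)$ is a direct summand of $\As(J)$ of rank $(|J|-1)!$, and for $|J|\ge2$
\begin{equation}\label{dynkin}
\prod_{v\in J\setminus u}\Lie(J\setminus v)\longrightarrow\Lie(J),\qquad (t_v)\mapsto\sum_v[X_v,t_v],\qquad\text{is bijective.}
\end{equation}
For $f\in F_I$, let $f_J\in\As(J)$ be the corresponding part of its expansion.

\begin{lem}\label{shuffle}
For any integer $m$, the class of $f_J$ modulo $\Lie(J)+m\As(J)$ is determined by the $f_{J'}$ modulo $m$, $J'\subsetneq J$.
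\end{lem}

\begin{proof}
Let $w,w'$ be nonempty words with $ww'\in\As(J)$. The sum of the coefficients of $f$ over the shuffles of $w$ and $w'$ is the product of the coefficients of $w$ and $w'$. For a Lie element this sum is $0$. By induction on the position of $X_u$, an element of $\As(J)/m$ is determined by these sums and by the coefficients of the words ending in $X_u$. The latter can be matched by a Lie element.
\end{proof}

The tensor algebra of $V$ acts on $\LL(V)$ by the adjoint action, written with a dot. For $\xi,\xi'\in\LL(V)$, write $\xi=\sum e_i\xi_i$ in the tensor algebra, with $e_i\in V$, and put
\[
\langle\xi,\xi'\rangle=\sum e_i\otimes(\xi_i\cdot\xi')\in V\otimes\LL(V),\qquad
\eta(\xi,\xi')=\langle\xi,\xi'\rangle+\langle\xi',\xi\rangle .
\]
Let $\TT_n\subset V\otimes\LL_n(V)$ be spanned by the $\eta(e,\xi)$ with $e\in V$ and $\xi\in\LL_n(V)$. Write $\omega\mapsto[\omega]$ for the bracket $V\otimes\LL_n(V)\to\LL_{n+1}(V)$. It sends $\langle\xi,\xi'\rangle$ to $[\xi,\xi']$, so it kills $\TT_n$. The next lemma is a form of a result of Levine \cite{Levine}.

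\begin{lem}\label{trees}
Let $\omega\in V\otimes\LL_n(V)$ with $[\omega]=0$. If $n$ is even or $a$ is odd, then $\omega\in\TT_n$. Otherwise $\omega\equiv\langle\xi,\xi\rangle\pmod{\TT_n}$ for some $\xi\in\LL_{(n+1)/2}(V)$.
\end{lem}

\begin{proof}
The definition gives $\langle[\xi,\xi'],\xi''\rangle=\langle\xi,[\xi',\xi'']\rangle-\langle\xi',[\xi,\xi'']\rangle$. Hence
\[
\eta([\xi,\xi'],\xi'')=\langle\xi,[\xi',\xi'']\rangle+\langle\xi',[\xi'',\xi]\rangle+\langle\xi'',[\xi,\xi']\rangle .
\]
The right side is cyclically symmetric, so $\eta([e,\xi'],\xi'')=\eta(e,[\xi',\xi''])$, and all values of $\eta$ lie in $\bigoplus\TT_n$. Modulo the span of all $\langle\xi,\xi\rangle$, the same formula shows that $\langle\ ,\ \rangle$ is an alternating $2$-cocycle. Central extensions of a free Lie algebra split, so this cocycle is a linear function of the bracket. As $e\otimes\xi=\langle e,\xi\rangle$, it follows that $\omega$ lies in the span of the $\langle\xi,\xi\rangle$. Modulo $\bigoplus\TT_n$, the map $\xi\mapsto\langle\xi,\xi\rangle$ is additive and killed by $2$. It is then $R$-linear, since $\lambda^2-\lambda\in2R$. Now take homogeneous parts.
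\end{proof}

A finite family $(g_v)$ in $V$ is \emph{$t$-redundant} if it spans $V$ after any $t$ or fewer members are deleted. We call $g_{v_1}\otimes\dots\otimes g_{v_i}$ \emph{multilinear} if the indices $v_1,\dots,v_i$ are distinct.

\begin{lem}\label{span}
Let $(g_v)$ be $t$-redundant.
\begin{enumerate}
\item If $i\le t+1$, the multilinear tensors span $V^{\otimes i}$.
\item If $i=t+2$, they span $V^{\otimes i}$ modulo tensors whose last two factors are equal.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose a product of $g_v$'s has a repeated index and at most $t$ distinct indices. Express one of the repeated factors through vectors whose indices do not occur. This increases the number of distinct indices, and (1) follows.

For (2) we are reduced to a product with $t+1$ distinct indices, one of them occurring in two positions $p,p'$. Choose a third position $p''$. Express the factor in position $p$ through the factor in position $p''$ and vectors whose indices do not occur. Modulo multilinear tensors we obtain a multiple of a product of the same kind, with the repetition in positions $p,p''$. At most two such moves bring the repetition to the last two positions.
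\end{proof}

\section{Generators and Relations}

Fix a number field $K$ with absolute Galois group $G_K$. Let $S$ be any finite set of places that contains the infinite places and the divisors of $a$, and for which the ring of $S$-integers is principal. Put $s=|S|$ and let $K_S$ be the group of $S$-units. Let $m>1$ be a power of $a$ and put
\[
\Omega=K(\mu_m,\sqrt[m]{K_S}).
\]
Let $\PP$ be a finite set of primes outside $S$ that split completely in $\Omega$. Their norms satisfy $|q|\equiv1\pmod m$. Let $\Gamma$ be the Galois group of the maximal pro-$a$ extension of $K$ that is unramified outside $\PP$ and completely split at $S$. In a decomposition group at $q\in\PP$ choose a Frobenius element $\phi_q$ and an element $\tau_q$ generating the tame inertia.

\begin{prop}\label{pres}
The map $F_\PP\to\Gamma$, $x_q\mapsto\tau_q$, is surjective, and its kernel $\NN$ lies in $F_\PP^m\gamma_2$. For a suitable choice of the $\tau_q$, there are lifts $y_q\in F_\PP$ of the $\phi_q$, elements $z_1,\dots,z_s\in\NN$ and $\beta_1,\dots,\beta_s\in R$ such that $\NN$ is normally generated by the $z_j$ and the elements $r_q=x_q^{|q|-1}[x_q,y_q]$, and
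\begin{equation}\label{recip}
\prod_{q\in\PP}r_q\equiv\prod_{j=1}^s z_j^{\beta_j}\pmod{[\NN,F_\PP]}.
\end{equation}
\end{prop}

\begin{proof}
We follow the method of \cite[Chapter 11]{Koch}. We may treat each $l\mid a$ separately, so let $a=l$. The idele class group is $\mathbb J_S/K_S$, where $\mathbb J_S=\prod_{v\in S}K_v^\times\times\prod_{v\notin S}U_v$. The $S$-units are $m$-th powers at each $q\in\PP$. By class field theory the $\tau_q$ therefore form a $\Z/m$-basis of $\Gamma^{ab}/m$. This gives the first assertion.

Choose any lifts $y_q$ and put $\bar\NN=\NN/[\NN,F_\PP]$, written additively. A character $\varphi:\bar\NN\to\F_l$ defines a central extension of $\Gamma$ by $\F_l$, which splits only if $\varphi=0$. Consider its class in $H^2(K,\F_l)$. The class is locally trivial outside $\PP$. The maximal pro-$l$ Galois group of $K_q$ has the single relation $r_q$, so the local class at $q\in\PP$ is $\varphi(r_q)$ times a nonzero class independent of $\varphi$.

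Suppose $\varphi$ kills every $r_q$. By the Hasse principle for $H^2(K,\F_l)$, the map $G_K\to\Gamma$ lifts to the central extension. Restrict the lift to the decomposition groups at $S$ and to the inertia groups outside $S\cup\PP$. By local reciprocity we get a character of $\mathbb J_S$, which we take to be trivial on $U_q$ for $q\in\PP$. Its restriction to $K_S$ does not depend on the lift, because global characters kill $K_S$ and $K_S\subset U_q^l$. This restriction is additive in $\varphi$. If it vanishes, we have an idele class character, and twisting by it gives a lift that factors through $\Gamma$. Then $\varphi=0$. Hence $\bar\NN$ is generated by the $r_q$ and $\dim K_S/K_S^l$ further elements $z_j$.

If $\zeta_l\notin K$, this dimension is $s-1$, and we add $z_s=\prod r_q$. If $\zeta_l\in K$, the dimension is $s$. In that case the reciprocity law for the Brauer group gives units $c_q\in\Z_l$ with $\sum c_q\varphi(r_q)=0$ for all $\varphi$. So $\sum c_qr_q\in l\bar\NN$. After changing the $c_q$ modulo $l$, we get $\sum c_qr_q=\sum\beta_jz_j$. Finally replace $\tau_q$ and $x_q$ by their $c_q$-th powers. This replaces $r_q$ by $c_qr_q$ in $\bar\NN$.
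\end{proof}

\section{A Well Distributed Set of Primes}

We need a set $\PP$ whose members are well distributed in fields ramified at other members of $\PP$. The following lemma is a consequence of the averaged Chebotarev theorem of Lemke Oliver and Smith \cite{LOS}. Their argument is short for nilpotent extensions, so we include it.

\begin{lem}\label{cheb}
Given integers $N$ and $D$, there are arbitrarily large sets $\PP$ as in Section 3 with the following property. Let $A\subset\PP$ with $|A|\le N$. Let $E/K$ be a Galois extension containing $\Omega$, unramified outside $S\cup A$, with $\Gal(E/\Omega)$ nilpotent of order at most $D$. Let $C\subset\Gal(E/\Omega)$ be a union of conjugacy classes of $\Gal(E/K)$. Then
\[
\#\{q\in\PP\setminus A:\ \phi_q\in C\}\le\frac{2|C|}{[E:\Omega]}\,|\PP| .
\]
\end{lem}

\begin{proof}
Let $Y$ be large; implied constants do not depend on $Y$. Let $\PP_0$ consist of all primes outside $S$ of norm at most $Y$ that split completely in $\Omega$. Consider the irreducible characters $\chi\ne1$ of $G_\Omega$ that have nilpotent image of order at most $D$ and ramify only above $S$ and above at most $N$ members of $\PP_0$. Let $\chi(\p)$ be the value at Frobenius, or $0$ if $\p$ is ramified, and extend multiplicatively to squarefree ideals $\mathfrak a$ of $\Omega$. Call $\chi$ \emph{bad} if
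\[
\Big|\sum_{|\p|\le Y}\chi(\p)\Big|>\frac{Y}{2D\log Y}.
\]

Nilpotent groups are monomial. So for $\chi\neq\chi'$, the Artin function $L(z,\chi\bar\chi')$ is a product of boundedly many entire Hecke $L$-functions of bounded degree and conductor $Y^{O(1)}$. The series $\sum\chi(\mathfrak a)\bar\chi'(\mathfrak a)|\mathfrak a|^{-z}$ is this function times an Euler product that is holomorphic and bounded for $\operatorname{Re}z\ge3/4$. Mellin inversion and the convexity bound give
\[
\sum_{\mathfrak a}\chi(\mathfrak a)\bar\chi'(\mathfrak a)e^{-|\mathfrak a|/Z}\ll Y^{O(1)}Z^{3/4}\ll Z^{7/8},
\]
where $Z=Y^h$ and $h$ is a large fixed integer. For $\chi=\chi'$ the sum is at most $Z(\log Y)^{O(1)}$.

If $\chi$ is bad, raise its sum to the $h$-th power. This shows that the sum of $\chi(\mathfrak a)$, over products $\mathfrak a$ of $h$ distinct primes of norm at most $Y$, has absolute value $\gg Z/(\log Y)^h$. For $k$ bad characters, the Cauchy--Schwarz inequality in $\mathfrak a$ gives
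\[
k^2Z^2/(\log Y)^{2h}\ll Z\big(kZ(\log Y)^{O(1)}+k^2Z^{7/8}\big).
\]
So there are $(\log Y)^{O(1)}$ bad characters.

Obtain $\PP$ from $\PP_0$ by deleting the primes above which some bad character ramifies. Then $[\Omega:K]\,|\PP|\sim Y/\log Y$. Only finitely many of our characters are unramified outside $S$, and by Chebotarev's theorem these are not bad for large $Y$. Hence no character of $\Gal(E/\Omega)$ is bad. By orthogonality, the number of primes of $\Omega$ of norm at most $Y$ with Frobenius in $C$ is at most $(\frac32+o(1))\frac{|C|}{[E:\Omega]}\frac{Y}{\log Y}$. Each $q\in\PP$ lies below $[\Omega:K]$ primes of $\Omega$, and the lemma follows.
\end{proof}

\section{Distribution of Milnor Numbers}

For each $\PP$ fix a presentation as in Proposition \ref{pres}. Let $\q=(q_v)_{v\in I}$ be a tuple of distinct members of $\PP$. Map $F_\PP$ to $F_I$ by sending $x_{q_v}$ to $x_v$ and the other generators to $1$. The images of the $y_{q_v}$ and the $z_j$ form a point
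\[
\y(\q)\in F_I^{\,I}\times F_I^{\,s}.
\]
For any point $\y=((y_v),(z_j))$ of this space and $J\subset I$ with $|J|=n+1\ge2$, put
\[
\mu_J(\y)=\Big(\big((y_v)_{J\setminus v}\big)_{v\in J},\ \big((z_j)_J\big)_j\Big)\in W_J:=\prod_{v\in J}\As(J\setminus v)\times\As(J)^s .
\]
Let $T_J\subset W_J$ consist of the $t=((t_v),(t'_j))$ whose components are Lie elements and satisfy
\[
\sum_{v\in J}[X_v,t_v]=\sum_j\beta_jt_j' .
\]
By \eqref{dynkin}, for any $u\in J$ \emph{the components $t_u,t'_1,\dots,t'_s$ may be chosen freely, and they determine $t$}. So $T_J$ is a direct summand of $W_J$ of rank $(n-1)!+s\,n!$. Its reduction modulo an integer depends only on the reduction of $\beta$.

In this section $I=J=\{0,\dots,n\}$. We write $W=W_J/m$, $T=T_J/m$, and $\mu(\q)\in W$ for the reduction of $\mu_J(\y(\q))$.

\begin{prop}\label{equi}
Given $\varepsilon>0$, the following holds for every large set $\PP$ provided by Lemma \ref{cheb} with $N$ and $D$ sufficiently large. Let $\psi$ be a character of $W$ that is nontrivial on $T$. For $0\le v\le n$, let $f_v:\PP^{n+1}\to\{0,1\}$ be independent of the coordinate $q_v$. Then the average of $\psi(\mu(\q))\prod_vf_v(\q)$, over tuples of distinct primes, has absolute value at most $2\varepsilon$.
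\end{prop}

Fix an ordered set $A\subset\PP$ of $N$ primes and put $k=\binom Nn$. The \emph{array} of a prime $u\in\PP\setminus A$ is the element
\[
\big(\mu(u,q_1,\dots,q_n)\big)_{q_1<\dots<q_n\text{ in }A}\in W^k .
\]
In the rest of this section implied constants depend only on $K,S,m,n$.

\begin{lem}\label{upper}
The arrays lie in at most $m^{O(N^{n-1})}$ cosets of $T^k$.
\end{lem}

\begin{proof}
Call a $\Z/m$-valued function of $\q$ \emph{low} if it is independent of some coordinate. As $u$ varies, a low function produces at most $m^{N^{n-1}}$ different arrays of values. So it suffices to show that $\mu(\q)$ modulo $T$ is determined by $O(1)$ low functions. By Lemma \ref{shuffle} this holds for the components of $\mu(\q)$ modulo Lie elements. It remains to consider
\begin{equation}\label{defect}
\sum_{v\in J}[X_v,(y_v)_{J\setminus v}]-\sum_j\beta_j(z_j)_J .
\end{equation}

Work in the Magnus ring of $F_\PP$ modulo $m$ and $\I^{n+2}$. Every word in $r_q-1$ contains $X_q$, and modulo words containing $X_q$ twice we have $r_q-1\equiv(X_qy_q-y_qX_q)y_q^{-1}$. So up to polynomials in low functions, \eqref{defect} is the part of
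\[
\Theta=\sum_q(r_q-1)-\sum_j\beta_j(z_j-1)
\]
that is multilinear in the letters of $\q$. Let $\mathfrak n\subset\I^2$ be the ideal generated by $\NN-1$. The map $r\mapsto r-1$ is a homomorphism $\NN\to\mathfrak n/(\I\mathfrak n+\mathfrak n\I)$ that kills $[\NN,F_\PP]$. By \eqref{recip} we may therefore write, once and for all,
\[
\Theta=\sum c(w,r,w'')\,w\,(r-1)\,w''.
\]
Here $r$ runs over the $r_q$ and $z_j$, and $w,w''$ are words that are not both empty.

The coefficient of a multilinear word in $\Theta$ is a sum, over its factorizations $ww'w''$, of $c(w,r,w'')$ times the coefficient of $w'$ in $r-1$. Only words $w'$ of length at least $2$ contribute, and $r$ is either some $z_j$ or some $r_q$ with $X_q$ occurring in $w'$. So there are $O(1)$ terms. In each, the first factor is independent of some letter of $w'$, and the second is independent of the letters of $ww''$. Both are low.
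\end{proof}

\begin{lem}\label{lower}
Let $D$ be large in terms of $K,S,m,n,N$. Then each element of $W^k$ is the array of at most $m^{O(N^{n-1})}|T|^{-k}|\PP|$ primes.
\end{lem}

\begin{proof}
\textbf{Step 1: A Galois module.}
Let $\Lambda_0=(\Z/m)\langle X_v:v\in A\rangle/\I^{n+1}$. Map $F_\PP$ to $\Lambda_0^\times$ by the Magnus map, with $x_q\mapsto1$ for $q\notin A$. Let $\partial_u:F_\PP\to\Lambda_0$ be the derivation with value $1$ on $x_u$ and $0$ on the other generators. The \emph{profile} of $u\in\PP\setminus A$ consists of
\[
y_u\in\Lambda_0,\qquad \partial_uy_v\in\Lambda_0/\I^n\quad(v\in A),\qquad \partial_uz_j\in\Lambda_0\quad(1\le j\le s).
\]
By \eqref{fox}, all but $O(N^{n-1})$ of the coefficients in the profile are entries of the array. So it suffices to bound the number of primes with a given profile. Fix one.

Let $\Lambda$ be the quotient of $\Lambda_0$ by the ideal generated by $\NN-1$. This ideal has $N+s$ generators, all in $\I^2$. Let $H=\Gal(L/K)$ be the image of $\Gamma$ in $\Lambda^\times$. It is generated by the $\tau_v$, $v\in A$, so $L\cap\Omega=K$. Let $y\in H$ be the image of $y_u$, which is determined by the profile. Put
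\[
M=\Lambda/\Lambda(y-1),\qquad M_i=\I^iM,\qquad M'=\Hom(M,\mu_m).
\]
We write $\mu_m$ additively. The $H$-module $M$ is generated by the element $1$, which is fixed by $y$, and $H$ acts trivially on $M_n$.

The kernel of $\Lambda_0\to M$ is spanned by $O(N^{n-1})$ elements. Modulo $\I^n$ it is spanned by $O(N^{n-2})$ elements, and by none if $n=1$. Also the image of $F_\PP$ in $\Lambda_0$ contains $1+\xi$ for every Lie element $\xi$ of degree $n$. Hence
\begin{equation}\label{sizes}
|M|,\ |M_{n-1}/M_n|^N,\ |M/M_n|^N=m^{N^n+O(N^{n-1})},\qquad |H|\ge m^{(n-1)!\,k-O(N^{n-1})}.
\end{equation}

\textbf{Step 2: A large Selmer group.}
Define local conditions $\mathcal L_v\subset H^1(K_v,M)$ as follows. For $v\in S$ take $0$. For $v\in A$ take the classes of unramified homomorphisms into $M_n$. Elsewhere take the unramified classes. Let $\Sel\subset H^1(K,M)$ be the Selmer group, and let $\BB\subset H^1(K,M')$ be the Selmer group for the orthogonal conditions. The Greenberg--Wiles formula \cite[(8.7.9)]{NSW} reads
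\[
\frac{|\Sel|}{|\BB|}=\frac{|H^0(K,M)|}{|H^0(K,M')|}\prod_v\frac{|\mathcal L_v|}{|H^0(K_v,M)|}.
\]
Each $v\in S$ contributes $|M|^{-1}$ to the product, and each $v\notin S\cup A$ contributes $1$.

For $v\in A$ let $Z_v$ be the kernel of $\tau_v-1$ on $M_{n-1}$. The map $\phi_v-1:Z_v\to M_n$ has kernel inside $H^0(K_v,M)$, and its image dies under the surjection $M_n\to\mathcal L_v$. So $v$ contributes at most $|M_n|/|Z_v|$.

Given $\theta_v\in M_{n-1}$ for $v\in A$, there is a homomorphism $\Gamma\to M_n$ with $\tau_v\mapsto(\tau_v-1)\theta_v$ for $v\in A$ and $\tau_q\mapsto0$ otherwise. Its class lies in $\Sel$, as one sees at $v$ by subtracting the coboundary of $\theta_v$. We obtain $\prod_v|M_{n-1}/Z_v|$ homomorphisms in this way, and at most $|M/M_n|$ of them are coboundaries. Therefore
\begin{equation}\label{big}
|\BB|\ge\frac{|M|^{s-1}\,|M_{n-1}/M_n|^N}{|M/M_n|}\ge m^{sN^n-O(N^{n-1})}.
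\end{equation}

By local duality, $\BB$ consists of the classes $b$ that are unramified outside $S\cup A$ and whose image in $H^1(K,\Hom(M_n,\mu_m))$ is also unramified at $A$. By Kummer theory and the choice of $S$, this image dies over $\Omega$. So for any cocycle $b$ with class in $\BB$,
\begin{equation}\label{top}
b(\sigma)\text{ vanishes on }M_n\text{ for all }\sigma\in G_\Omega .
\end{equation}
This applies in particular to $\sigma=\tau_v$, $v\in A$.

Let $\BB_0\subset\BB$ be the subgroup of classes inflated from $\Gal(L\Omega/K)=H\times\Gal(\Omega/K)$. We count the cocycles $b$ representing them. By \eqref{top} there are at most $|M/M_n|^N$ possibilities for the $b(\tau_v)$. For $\sigma\in\Gal(\Omega/K)$ we have $(\tau_v-1)b(\sigma)=(\sigma-1)b(\tau_v)$. So the $b(\tau_v)$ determine $b(\sigma)$ up to $(M')^H$, which has order at most $m$. There are at least $|M|/m$ coboundaries. By \eqref{sizes},
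\begin{equation}\label{small}
|\BB_0|\le m^{O(N^{n-1})}.
\end{equation}

\textbf{Step 3: Reciprocity.}
If $\phi\in G_\Omega$ maps to $y\in H$, then $\phi$ fixes $1\in M$, so $\ell_\phi(b)=b(\phi)(1)$ is a well defined homomorphism $\BB\to\mu_m$. Let $u\ne u'$ be primes with the given profile. We claim that $\ell_{\phi_u}$ is a multiple of $\ell_{\phi_{u'}}$.

Consider the derivation $\delta=\partial_u-\partial_{u'}:F_\PP\to M$. We have $\delta z_j=0$ and $\delta r_u=(1-y)1=0$, and likewise $\delta r_{u'}=0$. For $v\in A$ we have $\delta x_v=0$ and $\delta y_v\in M_n$, so $\delta r_v=0$. For the other $q$, the element $x_q$ acts trivially and $\delta x_q=0$, so $\delta r_q=0$. Thus $\delta$ is a cocycle on $\Gamma$, and it satisfies the conditions $\mathcal L_v$ away from $u,u'$.

For $b\in\BB$, the local invariants of $\delta\cup b$ at $u$ and $u'$ therefore add up to zero. Since $b$ is unramified at $u$, the invariant at $u$ is the image of $b(\phi_u)(\delta\tau_u)=\ell_{\phi_u}(b)$ under an isomorphism $\mu_m\cong\frac1m\Z/\Z$ independent of $b$. The same holds at $u'$, which proves the claim.

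\textbf{Step 4: Counting primes.}
Let $E$ be the extension of $L\Omega$ cut out by the restrictions of all $b\in\BB$, and put $\Delta=\Gal(E/L\Omega)$. Then $E/K$ is Galois and unramified outside $S\cup A$. The group $\Delta$ embeds equivariantly in a power of $M'$, so $\Gal(E/\Omega)$ is nilpotent. The composition factors of $M'$ are modules $\mu_l$, each with at most $l^{s+N}$ classes in $H^1$ unramified outside $S\cup A$. So $[E:\Omega]$ is bounded in terms of $K,S,m,n,N$, and we take $D$ beyond this bound.

Fix $u'$ with the given profile. Let $C_0$ be the set of $\phi\in\Gal(E/\Omega)$ above $y$ for which $\ell_\phi$ is a multiple of $\ell_{\phi_{u'}}$. By Step 3 it contains $\phi_u$ for every $u$ with this profile. For $\sigma\in\Delta$ we have $\ell_{\sigma\phi}(b)=b(\sigma)(1)+\ell_\phi(b)$. Since $1$ generates $M$, the pairing $(b,\sigma)\mapsto b(\sigma)(1)$ on $\BB\times\Delta$ has left kernel $\BB_0$. Hence $|C_0|\le m\,|\Delta|\,|\BB_0|/|\BB|$.

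Suppose $\sigma\in\Gal(E/\Omega)$ maps into the central subgroup $H\cap(1+\I^n)$ of $H$. Then $\sigma\phi\sigma^{-1}$ lies above $y$ whenever $\phi$ does. The cocycle relation and \eqref{top} give
\[
\ell_{\sigma\phi\sigma^{-1}}(b)=b(\phi)(\sigma^{-1}1)=\ell_\phi(b).
\]
So these $\sigma$ normalize $C_0$. They form a subgroup of index $m^{O(N^{n-1})}$ in $\Gal(E/K)$. Apply Lemma \ref{cheb} to the union of the conjugates of $C_0$. As $[E:\Omega]=|\Delta|\,|H|$, the number of primes with the given profile is at most
\[
m^{O(N^{n-1})}\frac{|\BB_0|}{|\BB|\,|H|}\,|\PP| .
\]
We conclude by \eqref{sizes}, \eqref{big} and \eqref{small}, since $|T|=m^{(n-1)!+s\,n!}$ and $N^n\ge n!\,k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{equi}]
Fix $A$. Each $u$ gives a weight $\prod_vf_v(u,q_1,\dots,q_n)$ on the $k$ entries of an array. At most $2^{nN^{n-1}}$ different weights occur, since $f_0$ does not depend on $u$ and each other $f_v$ omits one of $q_1,\dots,q_n$. Call an element of $W^k$ \emph{biased} if, for one of these weights, the weighted sum of $\psi$ over its entries exceeds $\varepsilon k$ in absolute value.

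For a uniformly random element of a coset of $T^k$, the values of $\psi$ on the entries are independent with mean $0$. By Hoeffding's inequality the coset contains at most $2^{nN^{n-1}+2}e^{-\varepsilon^2k/4}|T|^k$ biased elements. By Lemmas \ref{upper} and \ref{lower}, the proportion of $u$ with a biased array is at most $m^{O(N^{n-1})}e^{-\varepsilon^2k/4}$. This is less than $\varepsilon$ for large $N$. So the average over $u$ and over $q_1<\dots<q_n$ in $A$ has absolute value at most $2\varepsilon$. Now average over all ordered sets $A$.
\end{proof}

\section{Passing to the Limit}

We now let $m$ grow, so that the factors $x_q^{|q|-1}$ disappear. Let $I$ be a finite set and $\beta\in R^s$. For $\y=((y_v),(z_j))\in F_I^{\,I}\times F_I^{\,s}$, let $\NN(\y)$ be the normal subgroup of $F_I$ generated by the $[x_v,y_v]$ and the $z_j$. We call $\y$ a \emph{system} on $I$ if all $z_j$ lie in $\gamma_2$ and
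\begin{equation}\label{ident}
\prod_{v\in I}[x_v,y_v]\equiv\prod_jz_j^{\beta_j}\pmod{[\NN(\y),F_I]}.
\end{equation}
For $B\subset I$, the system $\y|_B$ on $B$ is obtained by setting $x_v=1$ and discarding $y_v$ for all $v\notin B$.

\begin{defn}
A nonempty set $\Sigma$ of systems on $I$ is \emph{flexible} if the following hold.
\begin{itemize}
\item[(F1)] $\Sigma$ is stable under replacing any $y_v$ by $y_vx_v^\lambda$, $\lambda\in R$.
\item[(F2)] Given $\y\in\Sigma$, $J\subset I$ with $|J|\ge2$, and $t\in T_J$, there is $\y'\in\Sigma$ with
\[
\mu_J(\y')=\mu_J(\y)+t,\qquad \y'|_{I\setminus v}=\y|_{I\setminus v}\quad\text{for all }v\in J .
\]
\end{itemize}
We call $\y'$ a \emph{shift} of $\y$ by $t$ along $J$.
\end{defn}

A shift along $J$ does not change $\y|_B$ unless $J\subset B$. Let $|J|=n+1$. Every word of $y'_vy_v^{-1}-1$ contains all letters of $J\setminus v$, and every word of $z_j'z_j^{-1}-1$ contains all letters of $J$. Putting $t_v=0$ for $v\notin J$, we get
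\begin{equation}\label{shift}
y_v'y_v^{-1}\in\gamma_n\text{ has class }t_v,\qquad z_j'z_j^{-1}\in\gamma_{n+1}\text{ has class }t_j' .
\end{equation}

\begin{thm}\label{limit}
For every finite set $I$ there are $\beta\in R^s$ and a flexible set $\Sigma$ of systems on $I$ with the following property. For $\y\in\Sigma$, every finite quotient of $F_I/\NN(\y)$ is the Galois group of an extension of $K$ that is completely split at $S$ and ramified at no more than $|I|$ primes.
\end{thm}

\begin{proof}
For each $i$ take $m=a^i$, and choose $\PP_i$ with $|\PP_i|\ge i+|I|$ so that Proposition \ref{equi} holds with $\varepsilon=1/i$ for all $1\le n<|I|$. Let $\nu_i$ be the distribution of $\y(\q)$ for a uniformly random $I$-tuple $\q$ of distinct primes in $\PP_i$. Pass to a subsequence along which the exponents in \eqref{recip} converge to some $\beta$, and $\nu_i$ converges weakly to a probability measure $\nu$ on the compact space $F_I^{\,I}\times F_I^{\,s}$. Let $\Sigma_0$ be the support of $\nu$.

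Let $\y\in\Sigma_0$ and let $U$ be an open normal subgroup of $F_I$. For large $i$, the exponent of $F_I/U$ divides $m$, and some $\q$ satisfies $\y(\q)\equiv\y\pmod U$. Then $r_{q_v}$ and $[x_v,y_v]$ have the same image in $F_I/U$, and so do $\NN$ and $\NN(\y)$. As $U$ is arbitrary, Proposition \ref{pres} shows that $\y$ is a system. If $U\supset\NN(\y)$, then $F_I/U$ is a quotient of $\Gamma$ unramified outside $\q$.

To prove (F2) for $\Sigma_0$, fix $\y$, $J$, $t$, a power $m_0$ of $a$, and a compact open neighborhood of $\y|_{I\setminus v}$ for each $v\in J$. Let $f_v(\q)$ be the indicator that $\y(\q)|_{I\setminus v}$ lies in this neighborhood. It is independent of $q_v$. For $w\in W_J$ consider the probability that
\[
\prod_{v\in J}f_v(\q)=1\quad\text{and}\quad\mu_J(\y(\q))\equiv w\pmod{m_0}.
\]
Expand the congruence in characters of $W_J/m_0$, fix the $q_v$ with $v\notin J$, and apply Proposition \ref{equi}. Only characters trivial on $T_J$ survive as $i\to\infty$. So the limiting probability is the same for $w=\mu_J(\y)+t$ as for $w=\mu_J(\y)$, where it is positive. Thus $\Sigma_0$ contains arbitrarily good approximations to the required $\y'$, and by compactness it contains such a $\y'$.

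Let $\Sigma$ consist of all systems obtained from members of $\Sigma_0$ by the operations in (F1). These operations do not change $[x_v,y_v]$ or $\mu_J$, and they commute with restriction. So $\Sigma$ is as required.
\end{proof}

\section{Finding a Scholz Solution}

This section is purely algebraic. Let $\Phi$ be the free pro-$a$ group of rank $d$, put $V=\Phi/\gamma_2=R^d$, and write $\LL_n=\LL_n(V)$. Fix $c\ge2$, a finite set $I=I_0\sqcup I_1$ and vectors $g_v\in V$, $v\in I$, such that
\begin{itemize}
\item $(g_v)_{v\in I_0}$ is $(c-2)$-redundant, and $g_v=0$ for $v\in I_1$;
\item $|I_1|\ge\lfloor c/2\rfloor-1$ if $a$ is even.
\end{itemize}
Let $\Sigma$ be a flexible set of systems on $I$. For a polynomial $t$ in the $X_v$, we write $t(g)$ for the result of substituting $X_v=g_v$.

\begin{prop}\label{solution}
There are $\y\in\Sigma$ and a homomorphism $\rho:F_I\to\Phi$ such that $\rho(x_v)\equiv g_v\pmod{\gamma_2}$ for all $v$ and $\rho(\NN(\y))\subset\gamma_{c+1}$.
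\end{prop}

The \emph{linking matrix} $Q$ of a system is defined by $y_v\equiv\prod_ux_u^{Q_{vu}}\pmod{\gamma_2}$.

\begin{defn}
Let $I_0\subset B\subset I$. A \emph{Scholz solution of level $n$ on $B$} consists of $\y\in\Sigma$ and $\rho:F_B\to\Phi$ such that the components $y_v,z_j$ of $\y|_B$ satisfy the following.
\begin{itemize}
\item[(a)] All $z_j$ lie in $\gamma_3$, and the image of $Q$ is the kernel of the map $R^B\to V$ given by the $g_v$.
\item[(b)] $\rho(x_v)\equiv g_v\pmod{\gamma_2}$, $\rho(y_v)\in\gamma_n$ and $\rho(z_j)\in\gamma_{n+1}$ for all $v\in B$ and all $j$.
\end{itemize}
Let $\alpha_v\in\LL_n$ and $\sigma_j\in\LL_{n+1}$ be the classes of $\rho(y_v)$ and $\rho(z_j)$. The \emph{obstruction} of the solution is
\[
\omega=\sum_{v\in B}g_v\otimes\alpha_v\in V\otimes\LL_n .
\]
\end{defn}

Such a $\rho$ maps $\NN(\y|_B)$ into $\gamma_{n+1}$. So \eqref{ident} gives
\begin{equation}\label{bracket}
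[\omega]=\sum_j\beta_j\sigma_j .
\end{equation}

\begin{lem}\label{start}
There is a Scholz solution of level $2$ on $I_0$.
\end{lem}

\begin{proof}
By a shift along $\{u,v\}$ we can give $Q_{uv}$ any value and make the coefficient of $[X_u,X_v]$ vanish in every $z_j$. This does not disturb other pairs. Then \eqref{ident} modulo $\gamma_3$ gives $Q_{vu}=Q_{uv}$. The diagonal of $Q$ can be chosen by (F1). So on $I_0$ we can make $Q$ any symmetric matrix, with all $z_j\in\gamma_3$.

The kernel of $R^{I_0}\to V$ is a free direct summand. Let the columns of a matrix $P$ be a basis of it, and take $Q=PP^{\mathsf T}$. Since $P^{\mathsf T}$ is surjective, (a) holds. Also $\sum_uQ_{vu}g_u=0$ for all $v$, so any $\rho$ lifting the $g_v$ satisfies (b).
\end{proof}

\begin{lem}\label{step}
Let $2\le n\le c-1$, and suppose given a Scholz solution of level $n$ on $B$.
\begin{enumerate}
\item If its obstruction is $0$, there is a Scholz solution of level $n+1$ on $B$.
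\item In any case there is a Scholz solution of level $n$ on $B$ whose obstruction is $0$ if $n$ is even or $a$ is odd, and is $\langle\xi,\xi\rangle$ for some $\xi\in\LL_{(n+1)/2}$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J$ run over the subsets of $I_0$ with $n+1$ elements. By \eqref{shift}, a shift by $t\in T_J$ preserves (a) and (b). It adds $\sum_{v\in J}g_v\otimes t_v(g)$ to $\omega$ and $t_j'(g)$ to $\sigma_j$. We may apply such shifts for all $J$ in succession.

Consider the maps
\[
\bigoplus_J\prod_{v\in J}\Lie(J\setminus v)\longrightarrow\bigoplus_J\Lie(J)\longrightarrow\LL_{n+1},
\]
given by $(t_v)\mapsto\sum[X_v,t_v]$ and by substitution of $g$. They are surjective by \eqref{dynkin} and Lemma \ref{span}. Choose a linear section $\pi$ of the composite. Shift with $t_j'$ equal to the image of $-\pi(\sigma_j)$ under the first map, and with $(t_v)=-\pi(\sum\beta_j\sigma_j)=-\pi([\omega])$. This makes every $\sigma_j$ zero, and it leaves $\omega$ unchanged if $\omega=0$.

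(1) We now have $\omega=0$ and $\sigma_j=0$. By (a) there are $\theta_u\in\gamma_n$ whose classes satisfy $\alpha_v=-\sum_uQ_{vu}\theta_u$. Replace $\rho(x_u)$ by $\theta_u\rho(x_u)$. Then $\rho(y_v)\in\gamma_{n+1}$. Since $z_j\in\gamma_3$, the element $\rho(z_j)$ does not change modulo $\gamma_{n+2}$. So the new solution has level $n+1$.

(2) Now $[\omega]=0$ by \eqref{bracket}. For distinct $v_0,\dots,v_n\in I_0$, write
\[
\eta\big(X_{v_0},[X_{v_1},[\dots,[X_{v_{n-1}},X_{v_n}]]]\big)=\sum_vX_v\otimes t_v .
\]
Then $\sum[X_v,t_v]=0$, so $((t_v),0)\in T_J$ for $J=\{v_0,\dots,v_n\}$. The shift by this element adds $\eta(g_{v_0},[g_{v_1},[\dots,[g_{v_{n-1}},g_{v_n}]]])$ to $\omega$. By Lemma \ref{span} these elements span $\TT_n$. Apply Lemma \ref{trees}.
\end{proof}

The remaining obstruction is removed with one index from $I_1$.

\begin{lem}\label{even}
Let $n=2h-1$ with $3\le n\le c-1$. Suppose a Scholz solution of level $n$ on $B$ has obstruction $\langle\xi,\xi\rangle$, where $\xi\in\LL_h$. For any $u\in I_1\setminus B$, there is a Scholz solution of level $n$ on $B'=B\cup\{u\}$ with obstruction $0$.
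\end{lem}

\begin{proof}
We use only shifts along sets containing $u$, and (F1) for $y_u$. These leave $\y|_B$ unchanged. From now on $y_v,z_j$ are the components of $\y|_{B'}$. As in Lemma \ref{start}, arrange that all $z_j\in\gamma_3$ and that the linking matrix is $Q\oplus(1)$, where $Q$ is the linking matrix on $B$. Then (a) holds on $B'$. Extend $\rho$ by $\rho(x_u)=1$. The elements $\rho(y_v)$, $v\in B$, and $\rho(z_j)$ keep their old values under all these operations.

\textbf{Step 1: Constructing a derivation.}
Let $\Lambda$ be the Magnus ring of $\Phi$, an $F_{B'}$-module through $\rho$. We consider derivations $\delta:F_{B'}\to\Lambda$ with $\delta x_u=1$ and $\delta x_v\in\I$ for $v\in B$. We show by induction on $i=2,\dots,h$ that $\y$ and $\delta$ can be chosen with
\begin{equation}\label{ind}
\rho(y_u)\in\gamma_i,\qquad\delta y_v\in\I^{i-1}\quad(v\in B),\qquad\delta z_j\in\I^i .
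\end{equation}
For $i=2$ any such $\delta$ will do, by \eqref{fox}.

Assume \eqref{ind} for some $i\le h$. Let $\alpha\in\LL_i$, $\lambda_v\in V^{\otimes(i-1)}$ and $\lambda_j'\in V^{\otimes i}$ be the classes of $\rho(y_u)$, $\delta y_v$ and $\delta z_j$. We use the formula
\[
\delta[x,y]=(1-xyx^{-1})\,\delta x+(x-[x,y])\,\delta y .
\]
Since $n\ge i+1$, it gives $\delta[x_v,y_v]\equiv g_v\lambda_v$ for $v\in B$, and $\delta[x_u,y_u]\equiv-\alpha$, modulo $\I^{i+1}$. The group $\NN(\y|_{B'})$ acts trivially on $\Lambda/\I^{i+1}$. So $\delta$ induces a homomorphism from this group to $\I^i/\I^{i+1}$ that is invariant under conjugation by $F_{B'}$. By \eqref{ident},
\begin{equation}\label{sym}
\sum_{v\in B}g_v\lambda_v-\alpha=\sum_j\beta_j\lambda_j' .
\end{equation}

Let $J=\{u,v_1,\dots,v_i\}$ with distinct $v_1,\dots,v_i\in I_0$. By \eqref{shift} and \eqref{fox}, a shift by $t\in T_J$ preserves (a) and \eqref{ind}. It adds $t_u(g)$ to $\alpha$, and it changes $\lambda_j'$ by a linear function of $t_j'$. For $t_j'=[X_{v_1},[\dots,[X_{v_i},X_u]]]$ this change is $g_{v_1}\cdots g_{v_i}$. The components $t_u,t_j'$ may be chosen freely. So by Lemma \ref{span}(1) we can make all $\lambda_j'=0$ and give $\alpha$ any value.

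If $i<h$, take $\alpha=0$. Then \eqref{sym} says $\sum g_v\otimes\lambda_v=0$. By (a) there are $\theta_{v'}\in\I^{i-1}$, $v'\in B$, whose classes satisfy $\lambda_v=-\sum_{v'}Q_{vv'}\theta_{v'}$. Add $\theta_{v'}$ to $\delta x_{v'}$. By \eqref{fox} we now have $\delta y_v\in\I^i$. Since $z_j\in\gamma_3$, we still have $\delta z_j\in\I^{i+1}$. This is \eqref{ind} for $i+1$.

If $i=h$, take $\alpha=\xi$. Then \eqref{sym} gives $\sum_{v\in B}g_v\lambda_v=\xi$.

\textbf{Step 2: Twisting.}
The abelian group $\gamma_h\Phi/\gamma_{2h}\Phi$ is a $\Lambda$-module by conjugation. We have $\delta y_u\equiv1\pmod\I$, so we may define
\[
\theta=-(\delta y_u)^{-1}\cdot\rho(y_u)\in\gamma_h/\gamma_{2h}.
\]
The class of $\theta$ in $\LL_h$ is $-\xi$. The map $f\mapsto(\delta f\cdot\theta)\rho(f)$ is a homomorphism $F_{B'}\to\Phi/\gamma_{2h}$. Lift it to $\rho':F_{B'}\to\Phi$. Then $\rho'\equiv\rho\pmod{\gamma_2}$, and $\rho'(y_u)$ and all $\rho'(z_j)$ lie in $\gamma_{2h}=\gamma_{n+1}$. For $v\in B$, the element $\rho'(y_v)$ lies in $\gamma_n$ and has class $\alpha_v-\lambda_v\cdot\xi$. So we have a Scholz solution of level $n$ on $B'$. Since $\sum g_v\lambda_v=\xi$, its obstruction is
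\[
\langle\xi,\xi\rangle-\sum_{v\in B}g_v\otimes(\lambda_v\cdot\xi)=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{solution}]
Start with Lemma \ref{start}, and raise the level from $2$ to $c$ by Lemmas \ref{step} and \ref{even}. The latter is needed only when $a$ is even, once for each odd $n$ with $3\le n\le c-1$. There are $\lfloor c/2\rfloor-1$ such $n$. We reach a Scholz solution of level $c$ on some $B$, and we put $\rho(x_v)=1$ for $v\notin B$.
\end{proof}

\section{The Bound for Nilpotent Groups}

Let $\kappa_l(d,t)$ be the least size of a $t$-redundant family in $\F_l^d$. A family is $t$-redundant exactly when it forms the columns of a generator matrix of a linear code of dimension $d$ and minimum distance greater than $t$.

\begin{thm}\label{main}
Let $K$ be a number field and $G$ a nontrivial finite nilpotent group. Put $d=d(G)$, and let $c$ be the class of $G$, or $c=2$ if $G$ is abelian. Put $\epsilon=\lfloor c/2\rfloor-1$ if $|G|$ is even and $\epsilon=0$ otherwise. Then
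\[
\minram_K(G)\le\max_{l\,\mid\,|G|}\kappa_l(d,c-2)+\epsilon\le d+6c\log(3+d/c).
\]
If $c\le3$, or if every prime divisor of $|G|$ is at least $d+c-3$, then
\[
\minram_K(G)\le d+c-2 .
\]
These bounds are met by tamely ramified extensions in which any given finite set of places splits completely.
\end{thm}

\begin{proof}
Let $a$ be the product of the primes dividing $|G|$, and let $S$ contain the given places. For each $l\mid a$ take a smallest $(c-2)$-redundant family in $\F_l^d$, and pad these families with zeros to a common size. Lift them to one family $(g_v)_{v\in I_0}$ in $R^d$. It is $(c-2)$-redundant by Nakayama's lemma. Take $|I_1|=\epsilon$.

Apply Proposition \ref{solution} to the set $\Sigma$ of Theorem \ref{limit}. The map $\rho$ is surjective because the $g_v$ span $V$. So $\Phi/\gamma_{c+1}$, and hence $G$, is a quotient of $F_I/\NN(\y)$. This proves the first inequality. The extension is split at $S$, and therefore tame.

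It remains to estimate $\kappa_l(d,c-2)$. By Varshamov's bound \cite[Chapter 1]{MS}, it is at most $d+r$ provided
\[
\sum_{i<c-2}\binom{d+r-1}{i}(l-1)^i<l^r .
\]
Put $x=3+d/c$ and $r=\lceil\frac52c(1+\log x)\rceil$. Since $r\ge2c$ and $l-1\le(l/2)^2$, we have $(l-1)^i\le(l/2)^r$ for $i\le c$. Since $\frac52\log\frac32>1$, we also have
\[
\sum_{i\le c}\binom{d+r}{i}\le x^c(1+1/x)^{d+r}<x^ce^c(4/3)^r\le2^r .
\]
So the condition holds for every $l$, and $r+\epsilon\le c(3+\frac52\log x)\le6c\log x$.

A basis is $0$-redundant, and a basis together with the sum of its members is $1$-redundant. This gives the bound $d+c-2$ for $c\le3$, where $\epsilon=0$. Suppose $c\ge4$ and $l\ge d+c-3$ for all $l\mid a$. Then $d\ge2$, so $a$ is odd and $\epsilon=0$. Any $d$ of the $l+1$ vectors $(1,\lambda,\dots,\lambda^{d-1})$, $\lambda\in\F_l$, and $(0,\dots,0,1)$ are independent. So any $d+c-2$ of them form a $(c-2)$-redundant family.
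\end{proof}

\begin{rem}
The right side of \eqref{old} is at least $d+c-2$. So the second bound of the theorem is never larger than \eqref{old}. If $|G|$ has small prime divisors and the factors $G_i/G_{i+1}$ have few generators, then \eqref{old}, where it applies, can be smaller than the first bound, though only by an absolute constant factor.
\end{rem}

\begin{rem}\label{short}
To realize the finite quotients of $\Phi/\gamma_{c+1}$ with $d$ primes for $c\ge3$, one has to control Milnor numbers in which a prime is repeated. Proposition \ref{equi} says nothing about these, and Lemma \ref{span} avoids them at the price of redundancy. This is why the theorem falls short of the Boston--Markin conjecture.
\end{rem}

\section{Direct Powers}

In a direct product, the redundant primes for one factor can serve as the essential primes for other factors. For large powers this removes the excess altogether.

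\begin{thm}\label{powers}
For every nontrivial finite nilpotent group $G$ there is an integer $n_0$ such that, for all $n\ge n_0$ and all number fields $K$,
\[
\minram_K(G^n)\le d(G^n)=n\,d(G).
\]
The extension may be taken tame and completely split at any given finite set of places. In particular the Boston--Markin conjecture holds for $G^n$.
\end{thm}

\begin{proof}
Keep $a,c,d$ as in Theorem \ref{main}. Choose vectors $g_v$ as in Section 7. Adding vectors preserves redundancy, so we may assume that they consist of the standard basis $e_1,\dots,e_d$ and further vectors $h_1,\dots,h_r$ with $\sum h_k=0$. The zero vectors indexed by $I_1$ are counted among the $h_k$. Let $h_{k,1}$ be the first coordinate of $h_k$, and put
\[
f(Z)=1+\sum_{k=1}^rh_{k,1}Z^{2^k-1}\in R[Z].
\]
Then $f(1)=1$. Modulo each $l\mid a$, the polynomial $f$ therefore has finitely many roots in $\bar\F_l$, none equal to $1$. So $f$ is a unit of $R[Z]/(Z^n-1)$ for every large prime $n$.

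First let $n>2^{r+1}$ be such a prime, and put $I=\Z/n\times\{1,\dots,d\}$. For $i\in\Z/n$ define the block
\[
B_i=\{(i,1),\dots,(i,d)\}\cup\{(i+2^k-1,1):1\le k\le r\},
\]
and label its points in this order by $e_1,\dots,e_d,h_1,\dots,h_r$. The differences $2^k-2^{k'}$, $0\le k\ne k'\le r$, are distinct modulo $n$. Hence two blocks share at most one point.

Let $\Sigma$ be given by Theorem \ref{limit} for this $I$. Call $\y\in\Sigma$ \emph{good on $B_i$} if some $\rho_i:F_{B_i}\to\Phi$ lifting the labels maps $\NN(\y|_{B_i})$ into $\gamma_{c+1}$. Suppose the set $\Sigma'$ of systems good on $B_1,\dots,B_{i-1}$ is nonempty. It is stable under (F1). It is also stable under shifts along any $J\subset B_i$, because $|J|\ge2$ and so $J$ lies in no other block. Hence the restrictions of the members of $\Sigma'$ to $B_i$ form a flexible set. By Proposition \ref{solution} some member of $\Sigma'$ is good on $B_i$.

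By induction some $\y\in\Sigma$ is good on all blocks. The $\rho_i$ combine to a homomorphism
\[
F_I/\NN(\y)\longrightarrow(\Phi/\gamma_{c+1})^n .
\]
Identify both $R^I$ and $V^n$ with $(R[Z]/(Z^n-1))^d$, so that the point $(i,j)$ and the vector $e_j$ of the $i$-th factor both correspond to $Z^{-i}e_j$. The map on abelianizations is then $R[Z]$-linear. It fixes $e_2,\dots,e_d$ and sends $e_1$ to $e_1+\sum Z^{2^k-1}h_k$. Its determinant is the unit $f$, so our homomorphism is surjective. Theorem \ref{limit} now realizes $G^n$ with at most $|I|=nd$ ramified primes.

Every large integer $n$ is a sum of copies of two fixed primes of the above kind. The same argument applies to the disjoint union of the corresponding sets $I$ and their blocks. None of these choices depends on $K$. For $K=\Q$ the field obtained is totally real, so at most $nd$ places ramify in it, and hence exactly $nd$.
\end{proof}

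\begin{rem}
Quotients of semiabelian groups are semiabelian. So if $G$ is not semiabelian, none of the groups $G^n$ is covered by \cite{KS,KNS}.
\end{rem}

\end{document}
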